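\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfPi}{\boldsymbol{\Pi}}

\begin{document}

\title[Tails of the triangular $AX+B$ recursion]{A short proof of the tail asymptotics for the triangular $\bfA\bfX+\bfB$ recursion}
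\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider stochastic recurrence equations with nonnegative upper triangular matrices. Matsui and \'Swi\k{a}tkowski proved that, if the Kesten indices of the diagonal entries are distinct, then every coordinate of the stationary solution has a power tail. Its index is the smallest Kesten index among the coordinates on which it depends. We give a short proof of this theorem under the original assumptions. Apart from Goldie's univariate theorem, the proof rests on an elementary estimate of how one step of the recursion acts on tails.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results and motivation}

This note concerns the stochastic recurrence equation (SRE)
\begin{equation}\label{sre}
\bfW_t=\bfA_t\bfW_{t-1}+\bfB_t,\qquad t\in\Z,
\end{equation}
driven by i.i.d.\ pairs $(\bfA_t,\bfB_t)$, each made of a nonnegative upper triangular $d\times d$ matrix and a nonnegative vector. Such equations govern the squared volatilities of multivariate GARCH models in which the influence between components goes in one direction.

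Let $\alpha_i>0$ solve $\E A_{ii}^{\alpha_i}=1$, and suppose that these numbers are distinct. Under natural moment and non-arithmeticity conditions, Matsui and \'Swi\k{a}tkowski \cite{MS} showed that the stationary solution satisfies
\begin{equation}\label{asymp}
\P(W_k>x)\sim C_kx^{-\wt\alpha_k},\qquad x\to\infty,
\end{equation}
where $C_k>0$ and $\wt\alpha_k$ is the least $\alpha_j$ among the coordinates $j$ on which $k$ depends. Their proof expands matrix products over paths, splits the solution into several parts which are estimated separately, and runs a nested induction on two time scales.

We prove \eqref{asymp} without expanding the solution in this way. The size of a tail is measured by the supremum, or by the upper limit, of
\[
\big(x^\beta\,\P(X>x)\big)^{1/(1+\beta)}.
\]
Both quantities are subadditive in $X$, whatever the dependence between the summands and for every $\beta>0$. One step of \eqref{sre} therefore acts on them through a \emph{deterministic} triangular matrix. We use this fact for two runs of the recursion.
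\begin{itemize}
\item The run started from $0$ gives the existence of the solution and all the a priori bounds.
\item The run started from the stationary solution, with the dominant coordinate erased, has a tail constant which tends to $0$. So the erased coordinate accounts for the whole tail.
\end{itemize}

Section \ref{sec:prelim} contains the assumptions and the one-step estimate. In Section \ref{sec:main} we state the theorem and deduce it from the lemmas of Sections \ref{sec:case1} and \ref{sec:case2}. Section \ref{sec:appl} records an application, and Section \ref{sec:concl} comments on the constants and on equal indices.

\subsection{Kesten's condition and previous results}

Kesten \cite{K} obtained power tails for nonnegative matrices under a condition which requires some product of the $\bfA_t$ to have only positive entries, with positive probability. All coordinates then share one tail index. For $d=1$, Goldie \cite{G} derived the result from his implicit renewal theorem. The monograph \cite{BDM} surveys this theory.

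Triangular matrices violate Kesten's condition when $d\ge2$. Damek, Matsui and \'Swi\k{a}tkowski \cite{DMS} proved \eqref{asymp} for $d=2$. Bivariate equations with entries of both signs were treated by Matsui and Pedersen \cite{MP} and by Damek and Matsui \cite{DM}. Logarithmic factors appear when $\alpha_1=\alpha_2$, see \cite{DZ,DM}. For general $d$ we know of no proof of \eqref{asymp} other than that of \cite{MS}.

Several ideas below are borrowed. The division into two cases comes from \cite{DMS,MS}. So do the use of Goldie's theorem and H\"older's inequality in the first case, and the plan of writing $W_k$ as a random multiple of the dominant coordinate plus a remainder in the second. Passing a tail bound through a contracting recursion goes back to Grincevi\v{c}ius \cite{Gri} and Grey \cite{Gre}. Lemma \ref{lem:tails} is not new either: part (i) is a folklore property of weak $L^\beta$ spaces, and part (ii) is a known form of Breiman's lemma \cite{B,JM}. Our contribution is to identify the remainder as a second solution of \eqref{sre}, and to control both it and $\bfW$ by the one-step estimate. This replaces the path counting and the decompositions in \cite[Sections 4 and 5]{MS}, as well as the study of the Lyapunov exponent. The only result on SREs that we use without proof is Goldie's, quoted as Theorem \ref{thm:goldie}.

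\section{Preliminaries and stationarity}\label{sec:prelim}

Let $(\bfA,\bfB)$ have the common law of the pairs $(\bfA_t,\bfB_t)$. We work throughout under the assumptions of \cite{MS}.

\medskip
\noindent{\bf Condition (T).} For all $i,l\in\{1,\dots,d\}$:
\begin{itemize}
\item[(T-1)] $A_{il}\ge0$ and $B_i\ge0$ a.s.;
\item[(T-2)] $\P(B_i>0)>0$;
\item[(T-3)] $A_{il}=0$ a.s.\ if $i>l$;
\item[(T-4)] $\E A_{ii}^{\alpha_i}=1$, where $\alpha_1,\dots,\alpha_d$ are distinct positive numbers;
\item[(T-5)] $\E A_{il}^{\alpha_i}<\infty$;
\item[(T-6)] $\E B_i^{\alpha_i}<\infty$;
\item[(T-7)] $\E[A_{ii}^{\alpha_i}\log^+A_{ii}]<\infty$;
\item[(T-8)] given $A_{ii}>0$, the variable $\log A_{ii}$ has a non-arithmetic law.
\end{itemize}
\medskip

We write $i\preccurlyeq l$ if $\P(A_{il}>0)>0$, and $i\prec l$ if in addition $i\ne l$. Thus $i\preccurlyeq i$ by (T-4), and $i\prec l$ implies $i<l$ by (T-3).

Put $\bfPi_{t,s}=\bfA_t\cdots\bfA_s$ for $t\ge s$, let $\bfPi_{t,s}$ be the identity for $t<s$, and define
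\begin{equation}\label{series}
\bfW_t=\sum_{p=0}^\infty\bfPi_{t,t-p+1}\bfB_{t-p},\qquad
\bfS_n=\sum_{p=0}^{n-1}\bfPi_{0,1-p}\bfB_{-p}.
\end{equation}
The series has nonnegative terms, so it defines $\bfW_t\in[0,\infty]^d$. Lemma \ref{lem:bound}, which uses only this definition, shows that $\bfW_t$ is a.s.\ finite. Hence $(\bfW_t)$ is a stationary solution of \eqref{sre}, and $\bfW_t$ is independent of $(\bfA_s,\bfB_s)_{s>t}$. A vector $\bfW$ with the law of $\bfW_0$, independent of $(\bfA,\bfB)$, solves
\begin{equation}\label{fixed}
\bfW\stackrel{d}{=}\bfA\bfW+\bfB .
\end{equation}
No other law does. Indeed, $\bfPi_{0,1-n}\bfB_{-n}\to0$ a.s.\ and the two factors are independent, so $\bfPi_{0,1-n}\to0$ in probability by (T-2). Any solution $\bfX$ of \eqref{fixed}, taken independent of the coefficients, has the law of $\bfPi_{0,1-n}\bfX+\bfS_n$, which tends to $\bfW_0$ in probability.

For $\beta>0$ and a nonnegative random variable $X$, let $f_X(x)=x^\beta\P(X>x)$ and
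\begin{gather*}
N_\beta(X)=\Big(\sup_{x>0}f_X(x)\Big)^{\frac1{1+\beta}},\qquad
L_\beta(X)=\Big(\limsup_{x\to\infty}f_X(x)\Big)^{\frac1{1+\beta}},\\
m_\beta(X)=\big(\E X^\beta\big)^{\frac1{1+\beta}} .
\end{gather*}
These quantities increase with $X$ and depend only on its law.

\begin{lemma}\label{lem:tails}
Let $X,Y,U$ be nonnegative random variables.
\begin{itemize}
\item[(i)] $N_\beta(X+Y)\le N_\beta(X)+N_\beta(Y)$ and $L_\beta(X+Y)\le L_\beta(X)+L_\beta(Y)$.
\item[(ii)] If $U$ is independent of $X$, and $m_\beta(U)$ and $N_\beta(X)$ are finite, then
\[
N_\beta(UX)\le m_\beta(U)N_\beta(X),\qquad L_\beta(UX)\le m_\beta(U)L_\beta(X).
\]
If moreover $f_X(x)\to c$ as $x\to\infty$, then $f_{UX}(x)\to c\,\E U^\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $a,b>0$ and $s=a+b$. If $X+Y>x$, then $X>ax/s$ or $Y>bx/s$. Hence
\[
f_{X+Y}(x)\le(s/a)^\beta f_X(ax/s)+(s/b)^\beta f_Y(bx/s).
\]
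If $a>N_\beta(X)$ and $b>N_\beta(Y)$, the right side is at most $s^\beta a+s^\beta b=s^{1+\beta}$ for all $x$. If $a>L_\beta(X)$ and $b>L_\beta(Y)$, the same is true for all large $x$.

(ii) We have $f_{UX}(x)=\E[U^\beta f_X(x/U);\,U>0]$, and the integrand is at most $U^\beta N_\beta(X)^{1+\beta}$. This gives the first claim. The other two follow from the reverse Fatou lemma and from dominated convergence.
\end{proof}

\begin{lemma}[One-step estimate]\label{lem:step}
Let $0<\beta\le\alpha_i$ and $m_{il}=m_\beta(A_{il})$. Then $m_{il}$ and $m_\beta(B_i)$ are finite, and $m_{ii}<1$ if $\beta<\alpha_i$. Let $\bfX\ge0$ be independent of $(\bfA,\bfB)$, with $N_\beta(X_l)<\infty$ for all $l\succcurlyeq i$. Then $\bfY=\bfA\bfX+\bfB$ satisfies
\begin{align}
N_\beta(Y_i)&\le\sum_{l\succcurlyeq i}m_{il}N_\beta(X_l)+m_\beta(B_i),\label{stepN}\\
L_\beta(Y_i)&\le\sum_{l\succcurlyeq i}m_{il}L_\beta(X_l).\label{stepL}
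\end{align}
\end{lemma}

\begin{proof}
Finiteness follows from (T-5) and (T-6). By (T-8), $A_{ii}$ is not a.s.\ equal to $1$, so Jensen's inequality gives $\E A_{ii}^\beta<1$ for $\beta<\alpha_i$. Now apply Lemma \ref{lem:tails} to $Y_i=\sum_{l\succcurlyeq i}A_{il}X_l+B_i\cdot1$, noting that $N_\beta(1)=1$ and $L_\beta(1)=0$.
\end{proof}

\section{The main result and its proof}\label{sec:main}

\subsection{The main result}

\begin{definition}
Let $I_k$ be the set of coordinates on which $k$ depends, that is, of those $l$ for which there is a chain $k=i_0\preccurlyeq i_1\preccurlyeq\dots\preccurlyeq i_n=l$. Put
\[
\wt\alpha_k=\min\{\alpha_l:l\in I_k\}.
\]
\end{definition}

Note that $k\in I_k$, and that $l\in I_k$ implies $l\ge k$ and $I_l\subset I_k$.

\begin{theorem}[{Matsui and \'Swi\k{a}tkowski \cite[Theorem 3.3]{MS}}]\label{thm:main}
Under Condition {\rm(T)}, the solution $\bfW$ of \eqref{fixed} satisfies
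\begin{equation}\label{mainlimit}
\lim_{x\to\infty}x^{\wt\alpha_k}\P(W_k>x)=C_k\in(0,\infty),\qquad k=1,\dots,d.
\end{equation}
\end{theorem}

\begin{example}
Let $d=4$, let the only relations be $1\prec2\prec3\prec4$, and let $\alpha_3$ be the smallest index. Then $\wt\alpha_1=\wt\alpha_2=\wt\alpha_3=\alpha_3$ and $\wt\alpha_4=\alpha_4$. On the scale $x^{-\alpha_3}$ the fourth coordinate is negligible, the third creates the tail, and the first two only transmit it.
\end{example}

\subsection{Proof of the main result}

When $\wt\alpha_k=\alpha_k$, the theorem is Lemma \ref{lem:own}. Otherwise $\wt\alpha_k=\alpha_j$ for another coordinate $j$. Lemma \ref{lem:erase} then shows that the value of this coordinate in the distant past explains the tail of $W_k$, up to an arbitrarily small error.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:own} we may assume that $\alpha:=\wt\alpha_k=\alpha_j$, where $j\in I_k\setminus\{k\}$. Since $I_j\subset I_k$, we have $\wt\alpha_j=\alpha_j$, and the same lemma gives $x^\alpha\P(W_j>x)\to C_j\in(0,\infty)$. In particular $N_\alpha(W_j)<\infty$. Let $\pi_n$ be the $(k,j)$ entry of $\bfPi_{n,1}$. By Lemma \ref{lem:erase},
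\begin{equation}\label{decomp}
W_{k,n}=\pi_nW_{j,0}+R_{k,n},\qquad R_{k,n}\ge0,\qquad \lim_{n\to\infty}L_\alpha(R_{k,n})=0 .
\end{equation}

The variable $\pi_n$ is independent of $W_{j,0}$. It is a finite sum of products of independent entries from rows in $I_k$, so $u_n:=\E\pi_n^\alpha<\infty$ by (T-5). Lemma \ref{lem:tails}(ii) yields $x^\alpha\P(\pi_nW_{j,0}>x)\to u_nC_j$.

Let $\underline c$ and $\overline c$ be the lower and upper limits of $x^\alpha\P(W_k>x)$, and put $\kappa=1/(1+\alpha)$. Since $W_{k,n}\stackrel{d}{=}W_k$, the decomposition \eqref{decomp} and Lemma \ref{lem:tails}(i) give
\begin{equation}\label{sandwich}
(u_nC_j)^\kappa\le\underline c^{\,\kappa}\le\overline c^{\,\kappa}\le(u_nC_j)^\kappa+L_\alpha(R_{k,n}).
\end{equation}
Letting $n\to\infty$ we obtain $\underline c=\overline c<\infty$. Finally, take a chain $k=i_0\preccurlyeq\dots\preccurlyeq i_n=j$. For this $n$ we have $\pi_n\ge A_{i_0i_1,n}\cdots A_{i_{n-1}i_n,1}$, where the factors are independent and none of them vanishes a.s. Hence $\underline c\ge u_nC_j>0$.
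\end{proof}

\section{Case $\wt\alpha_k=\alpha_k$}\label{sec:case1}

We begin with an a priori bound, which serves both cases. It comes from running the recursion from $0$.

\begin{lemma}\label{lem:bound}
Let $0<\beta\le\wt\alpha_k$. Assume that $N_\beta(W_i)<\infty$ for every $i\in I_k$ with $\alpha_i=\beta$; this assumption is void if $\beta<\wt\alpha_k$. Then $N_\beta(W_i)<\infty$ for all $i\in I_k$. In particular, for every $k$,
\begin{equation}\label{moments}
\E W_k^\gamma<\infty\quad\text{and}\quad L_\gamma(W_k)=0,\qquad 0<\gamma<\wt\alpha_k .
\end{equation}
\end{lemma}

\begin{proof}
Let $i\in I_k$ and suppose that the claim holds for all larger elements of $I_k$. We may assume that $\beta<\alpha_i$, so that $m_{ii}<1$. The partial sums in \eqref{series} satisfy $\bfS_0=0$, $\bfS_n\uparrow\bfW_0$ and $\bfS_{n+1}\stackrel{d}{=}\bfA\bfS_n+\bfB$, with $(\bfA,\bfB)$ independent of $\bfS_n$. The constant
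\[
K=\sum_{l\succ i}m_{il}N_\beta(W_l)+m_\beta(B_i)
\]
is finite. By \eqref{stepN} and induction on $n$,
\[
N_\beta(S_{i,n+1})\le m_{ii}N_\beta(S_{i,n})+K\le\frac{K}{1-m_{ii}} .
\]
Since $\P(S_{i,n}>x)\uparrow\P(W_i>x)$ for each $x$, the same bound holds for $N_\beta(W_i)$. To get \eqref{moments}, choose $\beta\in(\gamma,\wt\alpha_k)$.
\end{proof}

We use the implicit renewal theorem in the following form.

\begin{theorem}[{Goldie \cite[Lemma 2.2 and Theorem 2.3]{G}}]\label{thm:goldie}
Let $\alpha>0$ and $U\ge0$ satisfy $\E U^\alpha=1$ and $\E[U^\alpha\log^+U]<\infty$, and let the law of $\log U$ given $U>0$ be non-arithmetic. Then $\mu=\E[U^\alpha\log U]\in(0,\infty)$. If $X$ is independent of $U$ and the function
\[
g(x)=x^{\alpha-1}\big(\P(X>x)-\P(UX>x)\big)
\]
is absolutely integrable on $(0,\infty)$, then $x^\alpha\P(X>x)\to\mu^{-1}\int_0^\infty g(y)\,dy$ as $x\to\infty$.
\end{theorem}

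\begin{lemma}\label{lem:own}
If $\wt\alpha_k=\alpha_k$, then \eqref{mainlimit} holds for this $k$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_k$ and apply Theorem \ref{thm:goldie} with $U=A_{kk,1}$ and $X=W_{k,0}$. Put $V=UX$. Since $V\le W_{k,1}\stackrel{d}{=}X$, we have $g(x)=x^{\alpha-1}\P(V\le x<W_{k,1})\ge0$, and by Tonelli's theorem
\[
\alpha\int_0^\infty g(x)\,dx=\E\big[W_{k,1}^\alpha-V^\alpha\big]=:J .
\]
It suffices to show that $0<J<\infty$. Positivity follows from $W_{k,1}-V\ge B_{k,1}$ and (T-2). For finiteness, put
\[
H=B_{k,1}+\sum_{l}A_{kl,1},\qquad Y=1+\sum_{l\succ k}W_{l,0},\qquad Z=Y+W_{k,0}.
\]
Then $W_{k,1}-V\le HY$ and $W_{k,1}\le HZ$. Moreover, $H$ is independent of $(Y,Z)$ and $\E H^\alpha<\infty$. Fix $0<\theta<\min(1,\alpha)$. For $r\in[0,1]$ we have $1-r^\alpha\le(1+\alpha)(1-r)\le(1+\alpha)(1-r)^\theta$. By homogeneity,
\[
J\le(1+\alpha)\,\E\big[(W_{k,1}-V)^\theta W_{k,1}^{\alpha-\theta}\big]
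\le(1+\alpha)\,\E H^\alpha\;\E\big[Y^\theta Z^{\alpha-\theta}\big].
\]
If $l\succ k$, then $I_l\subset I_k\setminus\{k\}$, and so $\wt\alpha_l>\alpha$. By \eqref{moments}, $Z$ has all moments of order less than $\alpha$, and $\E Y^{p\theta}<\infty$ for some $p>\alpha/\theta$. The exponent $q$ conjugate to $p$ satisfies $q(\alpha-\theta)<\alpha$. H\"older's inequality now gives $\E[Y^\theta Z^{\alpha-\theta}]<\infty$.
\end{proof}

\section{Case $\wt\alpha_k<\alpha_k$}\label{sec:case2}

Let $j$ be the unique element of $I_k$ with $\alpha_j=\wt\alpha_k=:\alpha$, and let $\bfe_j$ be the $j$th unit vector. We erase the $j$th coordinate at time $0$ and keep the same coefficients afterwards:
\[
\bfR_0=\bfW_0-W_{j,0}\bfe_j,\qquad \bfR_n=\bfA_n\bfR_{n-1}+\bfB_n,\quad n\ge1 .
\]
Subtracting this recursion from \eqref{sre}, we get
\begin{equation}\label{coupling}
\bfW_n=W_{j,0}\,\bfPi_{n,1}\bfe_j+\bfR_n,\qquad 0\le\bfR_n\le\bfW_n .
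\end{equation}

\begin{lemma}\label{lem:erase}
We have $L_\alpha(R_{k,n})\to0$ as $n\to\infty$. Consequently \eqref{decomp} holds.
\end{lemma}

\begin{proof}
Lemma \ref{lem:own} applies to $j$ and gives $N_\alpha(W_j)<\infty$. By Lemma \ref{lem:bound} with $\beta=\alpha$, it follows that $N_\alpha(R_{i,n})\le N_\alpha(W_i)<\infty$ for all $i\in I_k$. Put
\[
\bfr_n=\big(L_\alpha(R_{i,n})\big)_{i\in I_k},\qquad
\bfM=\big(m_\alpha(A_{il})\big)_{i,l\in I_k}.
\]
Since $\bfR_{n-1}$ is independent of $(\bfA_n,\bfB_n)$, the estimate \eqref{stepL} gives $\bfr_n\le\bfM\bfr_{n-1}$ coordinatewise. Hence
\[
\bfr_n\le\bfM^n\bfr_0 .
\]
The $j$th entry of $\bfr_0$ is zero by construction. If $i\in I_k$ and $i>j$, then $I_i\subset I_k\setminus\{j\}$, so $\wt\alpha_i>\alpha$ and the $i$th entry is zero by \eqref{moments}. Thus $\bfr_0$ lies in the subspace spanned by the coordinates $i<j$. As $\bfM$ is upper triangular, this subspace is invariant, and the eigenvalues of $\bfM$ on it are the numbers $m_\alpha(A_{ii})$ with $i\in I_k$, $i<j$. All of them lie in $(0,1)$, because $\alpha<\alpha_i$. Therefore $\bfM^n\bfr_0\to0$, and \eqref{decomp} is the $k$th coordinate of \eqref{coupling}.
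\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Applications}\label{sec:appl}

We recall the application suggested in \cite{DMS,MS}. In the GARCH$(1,1)$ model with constant conditional correlations, the returns are $X_{k,t}=W_{k,t}^{1/2}Z_{k,t}$, with i.i.d.\ noise vectors $(Z_{1,t},\dots,Z_{d,t})$. The squared volatilities solve \eqref{sre} with a constant positive vector $\bfB_t$ and
\[
\bfA_t=\mathbf a\operatorname{diag}(Z_{1,t-1}^2,\dots,Z_{d,t-1}^2)+\mathbf b,
\]
where we take $\mathbf a$ and $\mathbf b$ nonnegative and upper triangular. Suppose that (T) holds and $\E|Z_{k,0}|^{2\wt\alpha_k}<\infty$. Since $Z_{k,t}$ is independent of $W_{k,t}$, Theorem \ref{thm:main} and Lemma \ref{lem:tails}(ii) give
\[
\lim_{x\to\infty}x^{2\wt\alpha_k}\P(|X_{k,t}|>x)=C_k\,\E|Z_{k,0}|^{2\wt\alpha_k}.
\]

\section{Conclusions and further comments}\label{sec:concl}

\subsection{Constants}

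Let $\bfW$ be independent of $(\bfA,\bfB)$ and put $D_k=B_k+\sum_{l\succ k}A_{kl}W_l$. If $\wt\alpha_k=\alpha_k$, the proof of Lemma \ref{lem:own} gives
\[
C_k=\frac{\E\big[(A_{kk}W_k+D_k)^{\alpha_k}-(A_{kk}W_k)^{\alpha_k}\big]}{\alpha_k\,\E[A_{kk}^{\alpha_k}\log A_{kk}]} .
\]
This agrees with the integral formula in the proof of \cite[Lemma 4.3]{MS}. In \cite[Section 7.1]{MS} it is displayed with $B_k$ in place of $D_k$, which is accurate only when $I_k=\{k\}$.

If $\wt\alpha_k=\alpha_j<\alpha_k$, then \eqref{sandwich} shows that $u_n=\E\pi_n^{\alpha_j}$ converges and that
\[
C_k=C_j\lim_{n\to\infty}u_n .
\]
Thus the existence of this limit, which is a separate step in \cite[Lemma 5.7]{MS}, is here a by-product. The convergence is geometric, since that of $\bfM^n\bfr_0$ is.

\subsection{Open questions}

The distinctness of the $\alpha_i$ was used only to ensure that $\min_{i\in I_k}\alpha_i$ is attained at a single point. Hence \eqref{mainlimit} holds for each $k$ with this property, even if other indices coincide. If the minimum is attained more than once, $\bfM$ has the eigenvalue $1$ more than once and the argument breaks down. As \cite{DZ,DM} show for $d=2$, the conclusion itself may then fail. We do not know the exact asymptotics in that situation for general $d$.

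\end{document}
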